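\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\PSL{{\rm PSL}}
\def\Tr{{\rm Tr}}
\def\ord{\mathop{\rm ord}\nolimits}
\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cD{{\mathcal D}}
\def\cH{{\mathcal H}}
\def\cP{{\mathcal P}}
\def\cR{{\mathcal R}}
\def\fS{{\mathfrak S}}
\def\ib{{\bar\imath}}
\def\jb{{\bar\jmath}}
\def\pf{\noindent{\bf Proof.}\ }
\def\qd{\par\noindent$\diamond$\medskip}

\begin{document}
\title{The Archimedean Euler factor and the dynamics of the fiber at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Manin proposed to regard the bounded geodesics in a Schottky handlebody as the dual graph of the fiber at infinity of an arithmetic surface. We show that the geodesic flow on this graph yields both the Archimedean Euler factor of the curve and Deninger's Archimedean cohomology. First, we determine all the zeros and poles of the Ruelle zeta function of the handlebody that do not move with the curve. Apart from an explicit correction at finitely many points, they form twice the divisor of the Archimedean factor of the Hasse--Weil zeta function, shifted by one. This holds at real and at complex places, and at a complex place it holds for all twists by even characters of $\C^*$. Second, for every Schottky group we find the exact order of the Selberg zeta function at each non-positive integer. Third, again for every Schottky group, we construct a canonical isomorphism between the Archimedean cohomology $H^1_{\rm ar}$ and the harmonic resonant states of the geodesic flow. The logarithm of Frobenius corresponds to the normalized generator of the flow. No condition on the Hausdorff dimension of the limit set is needed.
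\end{abstract}

\tableofcontents

\section{Introduction.}

Our purpose is to show that the Gamma factors of an algebraic curve, and the cohomology from which Deninger obtains them, can be read off from the geodesic flow on Manin's model of the fiber at arithmetic infinity.

Let $X$ be a smooth projective curve of genus $g\geq 2$ over a number field, and let $v$ be an Archimedean place. A Schottky uniformization of the Riemann surface at $v$, by a group $\Gamma$, makes it the boundary of a hyperbolic handlebody. Guided by the theory of Mumford curves, Manin \cite{Man} took the tangle of bounded geodesics in this handlebody as the dual graph of the closed fiber at $v$.

For a Mumford curve with residue field of $q$ elements, the Euler factor is visible in the dynamics of the dual graph. The product $\prod(1-q^{-s\ell(\gamma)})$ over the primitive closed geodesics of the graph is a polynomial in $q^{-s}$, divisible by exactly the $g$-th power of $1-q^{-s}$ (cf.\ \cite{Bass}), and $(1-q^{-s})^{-g}$ is the local factor of $H^1(X)$. At an Archimedean place the local factor is a product of Gamma functions \cite{Se}. Deninger \cite{Den} expressed it through the regularized determinant of an operator on an infinite dimensional space $H^1_{\rm ar}$. Manin raised the problem of relating this construction to the tangle.

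Consani and Marcolli \cite{CM} took up the problem for orthosymmetric real curves, whose limit sets have dimension less than one. They embedded $H^1_{\rm ar}$, in the form given in \cite{KC}, in a cohomology of the subshift that codes the geodesics. Their embedding sends a basis of differentials to selected cylinder functions, so it depends on the generators of $\Gamma$, and their Frobenius is the grading by word length. In their last section they ask how the Ruelle zeta function of the handlebody is related to the arithmetic zeta function of the fiber. We answer this question, and we give a comparison of cohomologies that is canonical and applies to every Schottky group.

Let $R_\Gamma(s)=\prod_\gamma(1-e^{-s\ell(\gamma)})$, the product being over the oriented primitive closed geodesics. Let
$$\zeta_v(X,s)=\frac{L_v(H^0,s)\,L_v(H^2,s)}{L_v(H^1,s)}$$
be the factor at $v$ of the Hasse--Weil zeta function. This factor depends only on the genus and on the type of $v$, so it should be compared with the part of $R_\Gamma$ that is constant in moduli. We put $d=2$ at a complex place, where $\Gamma$ ranges over all Schottky groups of rank $g$, and $d=1$ at a real place, where $\Gamma$ ranges over the Fuchsian ones. Our main result, Theorem \ref{main}, states that {\em for every $s_0\in\C$ and generic $\Gamma$}
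\begin{equation}\label{intro}
\ord_{s_0}R_\Gamma(s)=\ord_{s_0}\Big(s^{g+2}\,(s+d)^{(-1)^d}\,\zeta_v(X,s+1)^2\Big).
\end{equation}
At a complex place we prove the corresponding identity for every even character of the Weil group $\C^*$. The twisted Euler factors distinguish $H^{1,0}$ from $H^{0,1}$, and the dynamical zeta function reproduces this finer information as well.

The other two results hold for each individual Schottky group. In Theorem \ref{exact} we prove that the Selberg zeta function vanishes at $s=-m$ to order exactly $(m+1)^2(g-1)+e_m$, where $e_m\in\{0,1\}$ is the dimension of an explicit space of invariants. In Theorem \ref{deninger} we deduce that the resonant states of the geodesic flow annihilated by the Casimir operators form a space canonically isomorphic to $H^1_{\rm ar}$. The Tate twist is realized by the Laplacian along horospheres, and the local factor of $H^1$ is the inverse of a regularized determinant of the generator of the flow.

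The divisor of the Selberg zeta function of a convex cocompact group was described by Patterson and Perry \cite{PP} through scattering theory, and by Bunke and Olbrich \cite{BO} through group cohomology. These descriptions contain spectral terms that depend on the group. For surfaces the orders at the negative integers were determined by Guillarmou, Hilgert and Weich \cite{GHW}, and the case of \eqref{intro} with $d=1$ and $s_0$ a non-positive integer follows from their work. The correspondence of Hadfield \cite{Had} in higher dimension excludes these points. The relation between invariant distributions on the limit set and cohomology is studied in general by Olbrich \cite{Ol}. Parts 1 and 2 of Theorem \ref{exact} are close to \cite{BO} and \cite{Ol}; we give a direct proof, modelled on Teitelbaum's $p$-adic Poisson kernel \cite{Tei} and on Riemann's bilinear relations.

The new ingredient for \eqref{intro} is a monodromy argument near a totally degenerate curve, in which the multipliers of $\Gamma$ and their complex conjugates are treated as independent variables. It reduces the computation of the generic order to the Ihara--Bass formula for a finite graph. To exclude the remaining real values of $s_0$ we borrow a signature argument of Micchelli \cite{Mic} from interpolation theory.

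At a complex place, \eqref{intro} is a statement about generic groups. It fails for some special ones, and we do not prove it for a prescribed curve over a number field. We return to this in the last section.

\subsection{Preliminary notions and notation}

Let $\Gamma\subset\PSL(2,\C)$ be a Schottky group of rank $g\geq2$, with limit set $\Lambda$ and domain of discontinuity $\Omega$, and let $X=\Gamma\backslash\Omega$. The set $\Omega$ is connected, and we assume $\infty\in\Omega$. We fix free generators $g_1,\ldots,g_g$ and put $g_\ib=g_i^{-1}$, where $\ib=i\pm g$ and $1\leq i\leq 2g$. The Cantor set $\Lambda$ is coded by the infinite reduced words. We write $\Lambda_w$ for the set of points whose code begins with $w$, and $\Lambda_i=\Lambda_{g_i}$.

A reduced word $w$ of length $k$ ending in $g_i$ maps $\Lambda\smallsetminus\Lambda_\ib$ onto $\Lambda_w$, and there are constants $C$ and $\theta<1$ with $|w'|\leq C\theta^k$ on this set \cite{Bo}. The Hausdorff dimension $\delta$ of $\Lambda$ satisfies $\delta<2$, and $\delta<1$ if $\Gamma\subset\PSL(2,\R)$ \cite{Sul}.

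\smallskip

A {\em weight} is a pair $(a,b)\in\C^2$ with $a-b\in2\Z$. The weights parameterize the even characters
$$\chi_{a,b}(\lambda)=\lambda^a\bar\lambda^b:=|\lambda|^{a+b}(\lambda/|\lambda|)^{a-b}$$
of $\C^*$. The order of a function $F$ at $(a,b)$ means the order of $F(a+\epsilon,b+\epsilon)$ at $\epsilon=0$. For $\gamma\neq1$ let $\lambda_\gamma$ be the eigenvalue, defined up to sign, with $|\lambda_\gamma|^2=e^{-\ell(\gamma)}<1$. The Selberg and Ruelle zeta functions are the products over the primitive conjugacy classes
$$Z(a,b)=\prod_\gamma\prod_{k,l\geq0}\big(1-\lambda_\gamma^{a+2k}\bar\lambda_\gamma^{b+2l}\big),\qquad
R(a,b)=\prod_\gamma\big(1-\lambda_\gamma^a\bar\lambda_\gamma^b\big).$$
They converge absolutely, and do not vanish, for ${\rm Re}(a+b)>2\delta$. We write $Z(s)=Z(s,s)$ and $R(s)=R(s,s)$. We have
\begin{equation}\label{RZ}
R(a,b)=\frac{Z(a,b)\,Z(a+2,b+2)}{Z(a+2,b)\,Z(a,b+2)}.
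\end{equation}

Let $\Gamma_\C(s)=(2\pi)^{-s}\Gamma(s)$. With Serre's local factors \cite{Se}, normalized as in \cite{CM},
\begin{equation}\label{zetav}
L_v(H^1,s)=\Gamma_\C(s)^{dg},\qquad \zeta_v(X,s)=\frac{2\pi}{s-1}\,\Gamma_\C(s)^{-d(g-1)}.
\end{equation}
At a complex place, a Hodge type $(p,q)$ twisted by $\chi_{a,b}$ has local factor $\Gamma_\C(\max(a-p,b-q))$, where $\max$ selects the larger real part \cite{Tate}. The twisted Hasse--Weil factor is thus
\begin{equation}\label{zetatw}
\zeta_\C(X;a,b)=\frac{\Gamma_\C(\max(a,b))\;\Gamma_\C(\max(a-1,b-1))}{\Gamma_\C(\max(a-1,b))^g\;\Gamma_\C(\max(a,b-1))^g}.
\end{equation}

The $g$-tuples that freely generate a Schottky group form a connected open subset $\fS_\C$ of $\PSL(2,\C)^g$ \cite{Ch}. The Fuchsian groups, which uniformize the orthosymmetric real curves, form the open subset $\fS_\R=\fS_\C\cap\PSL(2,\R)^g$ of $\PSL(2,\R)^g$. On either space a property is called {\em generic} if it holds outside a closed set of measure zero. The non-vanishing of a real analytic function that is not identically zero on any component is a generic property.

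\section{Transfer operators.}

In this section we express $Z(a,b)$ as a Fredholm determinant, following Ruelle \cite{Rue} (cf.\ also \cite{GLZ}), and we relate its zeros to invariant functionals on the limit set. The group need not be a classical Schottky group.

Let $\cA$ be the space of germs along $\Lambda$ of complex valued real analytic functions. It contains the characteristic functions $1_{\Lambda_w}$. We write $\cA(a,b)$ for $\cA$ with the right action
$$(f|\gamma)(z)=\chi_{a,b}(c_\gamma z+d_\gamma)^{-1}f(\gamma z),$$
where $(c_\gamma,d_\gamma)$ is the lower row of $\gamma$. Let $\cD(a,b)$ be the space of $\Gamma$-invariant linear functionals on $\cA(a,b)$. Since $\gamma z-\gamma\xi=(z-\xi)/((c_\gamma z+d_\gamma)(c_\gamma\xi+d_\gamma))$, the kernel
\begin{equation}\label{kernel}
\chi_{a,b}(z-\xi)^{-1}
\end{equation}
is invariant under the diagonal action with weight $(a,b)$ in each variable. The {\em transfer operator} is
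$$Lf=\sum_{i=1}^{2g}(1_{\Lambda_i}f)|g_i .$$

\begin{lem}\label{homology}
The map $\cA^g\to\cA$, $(f_i)\mapsto\sum_{i=1}^g(f_i-f_i|g_i)$, is the composite of an isomorphism $\cA^g\to\cA$ with $1-L$. In particular, $\cD(a,b)$ is the dual of the cokernel of $1-L$.
\end{lem}

\pf Put $h_i=1_{\Lambda_i}f_i$ and $h_\ib=-(f_i-h_i)|g_i$. These germs are supported on $\Lambda_i$ and $\Lambda_\ib$, and $(f_i)\mapsto h=\sum_{j=1}^{2g}h_j$ is bijective. We have $f_i-f_i|g_i=h_i-h_i|g_i+h_\ib-h_\ib|g_\ib$, and the sum over $i$ is $(1-L)h$.
\qd

\begin{prop}\label{fredholm}
There is a Hilbert space $\cB\subset\cA$, independent of the weight, with the following properties.
\begin{enumerate}
\item $L$ is of trace class on $\cB$ and $Z(a,b)=\det(1-L|_\cB)$. The function $Z(a+\epsilon,b+\epsilon)$ is entire in $\epsilon$, and jointly real analytic on $\C\times\fS_\C$.
\item $1-L$ has the same kernel and cokernel on $\cA$ as on $\cB$. Hence $Z(a,b)\neq0$ if and only if $\cD(a,b)=0$, and then $1-L$ is bijective on $\cA(a,b)$.
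\item Every $D\in\cD(a,b)$ is continuous for uniform convergence on any fixed complex neighborhood of $\Lambda$.
\end{enumerate}
\end{prop}

\pf We regard the elements of $\cA$ as germs of holomorphic functions of $(z,z')$ along $\{(x,\bar x):x\in\Lambda\}$. Let $T$ be the shift, equal to $g_i^{-1}$ on $\Lambda_i$. For $n$ large, the continuous function $\rho=\prod_{k<n}|(T^k)'|^{-1/n}$ satisfies $|g_i'(x)|\rho(x)\leq\theta_1\rho(g_ix)$ for $x\notin\Lambda_\ib$, with $\theta_1<1$. Let $U_j$ be the union of the bidiscs of radius $\eta\rho(x)$ centered at the points $(x,\bar x)$, $x\in\Lambda_j$. For small $\eta$ the $U_j$ are disjoint, and $(g_i,\bar g_i)$ maps $U_j$ into a relatively compact subset of $U_i$ whenever $j\neq\ib$. After increasing $\theta<1$, an admissible word of length $k$ maps $U_j$ to a set of diameter $O(\theta^k)$.

Let $\cB$ be the Bergman space of $\bigcup_jU_j$. By \cite{Rue}, $L$ is of trace class on $\cB$, and
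\begin{equation}\label{trace}
\Tr\,L^k=\sum_w\frac{\lambda_w^a\bar\lambda_w^b}{|1-\lambda_w^2|^2},
\end{equation}
where $w$ runs over the cyclically reduced words of length $k$. Expansion of the denominator gives $\det(1-L)=Z(a,b)$. The same sets $U_j$ serve for all pairs of $g$-tuples close to $(g_i)$, $(\bar g_i)$, and $L$ depends holomorphically on the pair. This proves {\em 1.}

Each germ is sent into $\cB$ by a power of $L$ that depends only on its domain. So $1-L$ is bijective on $\cA/\cB$, which gives {\em 2.} Finally, $D|_\cB$ vanishes on a closed subspace of finite codimension, and $D=D\circ L^k$. This gives {\em 3.}
\qd

By {\em 3.}, an invariant functional commutes with differentiation and integration with respect to parameters. We write $D[\,\cdot\,]$ for its action in the variable $\xi$. Cauchy's formula, on a cycle in $\Omega$ surrounding $\Lambda$, gives the following.

\begin{cor}\label{cauchy}
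Let $D\in\cD(a,b)$ and $j\geq0$. If $D[\bar\xi^j(z-\xi)^{-1}]=0$ for all $z\in\Omega\smallsetminus\{\infty\}$, then $D[\bar\xi^jf(\xi)]=0$ for every holomorphic germ $f$ along $\Lambda$.
\end{cor}

\section{The zeros at the non-positive integers.}

In this section $\Gamma$ is an arbitrary Schottky group. We compute the order of $Z(s)$ at $s=-m$ by two positivity arguments on the curve $X$. The first determines the invariant functionals, and the second excludes Jordan blocks.

For integers $m,n\geq0$ of the same parity, let $W_{m,n}\subset\cA(-m,-n)$ be the space of polynomials of degree at most $m$ in $z$ and at most $n$ in $\bar z$. It is an irreducible representation of $\PSL(2,\C)$. As a $\Gamma$-module it is semisimple, by Chevalley's theorem, since it is the tensor product of two irreducible representations of a lift of $\Gamma$ to ${\rm SL}(2,\C)$. Put $e_m=\dim W_{m,m}^\Gamma$. By Schur's lemma $e_m\leq1$. We have $e_m=1$ if $m=0$ or if $\Gamma$ is Fuchsian, the invariant being $(z-\bar z)^m$. We have $e_m=0$ if $m\geq1$ and $\Gamma$ is Zariski dense in the real algebraic group $\PSL(2,\C)$.

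A {\em deformation} of $D\in\cD(-m,-m)$ is a functional $D+\epsilon D_1$ on $\cA[\epsilon]/(\epsilon^2)$ that is invariant for the action of weight $(-m+\epsilon,-m+\epsilon)$. The proofs of the previous section apply over $\C[\epsilon]/(\epsilon^2)$. Thus $D_1$ is continuous, and a deformation is the same thing as a functional on $\cB[\epsilon]/(\epsilon^2)$ annihilating the image of $1-L$.

\begin{thm}\label{exact}
For every Schottky group of rank $g\geq2$ and every integer $m\geq0$ the following holds.
\begin{enumerate}
\item The spaces $\cD(m+2,m+2)$, $\cD(m+2,-m)$ and $\cD(-m,m+2)$ are zero.
\item Every $D\in\cD(-m,-m)$ vanishes on $W_{m,m}$, and is determined by its restriction to the space $\cP$ of germs that lie locally in $W_{m,m}$. The dimension of $\cD(-m,-m)$ is $(m+1)^2(g-1)+e_m$.
\item No non-zero $D\in\cD(-m,-m)$ has a deformation, and
$$\ord_{s=-m}Z(s)=(m+1)^2(g-1)+e_m .$$
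\end{enumerate}
\end{thm}

\pf Put $W=W_{m,m}$. By Bol's identity, $\partial^{m+1}$ intertwines the weights $(-m,b)$ and $(m+2,b)$, and similarly for $\bar\partial^{m+1}$. Both operators are surjective on $\cA$, and they give an exact sequence of $\Gamma$-modules
\begin{equation}\label{resol}
0\to\cP\to\cA(-m,-m)\to\cA(m+2,-m)\oplus\cA(-m,m+2)\to\cA(m+2,m+2)\to0 .
\end{equation}
Indeed, this is clear for convergent power series at a point, and local solutions can be patched because $\Lambda$ is compact and totally disconnected. All the maps commute with $L$.

\smallskip

{\em 1.} Since $\delta<2$, we have $Z(m+2,m+2)\neq0$, so the first space is zero. Let $D\in\cD(m+2,-m)$. For polynomials $P,Q$ of degree at most $m$ put
$$\omega(P\bar Q)=P(z)\,D\big[\,\overline{Q(\xi)}\,(z-\xi)^{-m-2}\big]\,dz .$$
This is a holomorphic $1$-form on $\Omega$ with values in $W^*$, regular also at $\infty$. It is $\Gamma$-equivariant because $D$ is invariant. The form $P(z)(z-\xi)^{-m-2}dz$ has no residues, so $\omega$ is exact on $\Omega$. Its class in $H^1(X,W^*)$ therefore comes from $H^1(\Gamma,W^*)$.

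Write the invariant tensor $(x-y)^m$ as $\sum_jP_j(x)Q_j(y)$. Then
$$h(\phi,\psi)=\sum_{j,k}\phi(P_j\bar Q_k)\,\overline{\psi(P_k\bar Q_j)}$$
is an invariant sesquilinear form on $W^*$, and substitution gives
$$h(\omega\wedge\omega)=|\varphi(z)|^2\,dz\wedge d\bar z,\qquad \varphi(z)=D\big[(\bar z-\bar\xi)^m(z-\xi)^{-m-2}\big].$$
The class of this form in $H^2(X,\C)$ is a cup product that comes from $H^2(\Gamma,\C)=0$. Hence $\varphi=0$. As $\varphi$ is a polynomial in $\bar z$ with holomorphic coefficients, we obtain $D[\bar\xi^j(z-\xi)^{-m-2}]=0$ for $0\leq j\leq m$. So $D[\bar\xi^j(z-\xi)^{-1}]$ is a polynomial in $z$. It vanishes at $\infty$, hence identically. By Corollary \ref{cauchy}, $D$ vanishes on the kernel of $\bar\partial^{m+1}$. It then descends to an element of $\cD(m+2,m+2)$, and is zero. The third space vanishes by complex conjugation.

\smallskip

{\em 2.} By {\em 1.}, $1-L$ is bijective on the last two terms of \eqref{resol}. So $\cP$ and $\cA(-m,-m)$ have the same cokernel for $1-L$, and $D$ is determined by $D|_\cP$.

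By semisimplicity, $W$ is spanned by $W^\Gamma$ and by the elements $f-f|\gamma$, which $D$ annihilates. For $f\in W^\Gamma$, invariance gives $D(1_{\Lambda_i}f)+D(1_{\Lambda_\ib}f)=D(f)$. The sum over $i\leq g$ gives $D(f)=gD(f)$. Thus $D|_W=0$.

Put $c_i(f)=D(1_{\Lambda_i}f)$ for $f\in W$. Then $c_\ib(f)=-c_i(f|g_i^{-1})$. Every cylinder is a translate of some $\Lambda_j$, so $(c_1,\ldots,c_g)$ determines $D|_\cP$. This tuple satisfies $\sum_{i\leq g}c_i(f-f|g_i^{-1})=D(f)=0$ for all $f\in W$. Hence $\dim\cD(-m,-m)\leq(g-1)\dim W+e_m$. In the other direction, by Lemma \ref{homology} the kernel of $1-L$ contains a copy of the kernel of $W^g\to W$, which has exactly this dimension. The kernel and the cokernel of $1-L$ have the same dimension, so equality holds.

\smallskip

{\em 3.} Let $D+\epsilon D_1$ be a deformation. We apply it to the kernel \eqref{kernel}, which here is $|z-\xi|^{2m}(1-\epsilon\log|z-\xi|^2)$. The term of order zero vanishes by {\em 2.} The coefficient of $\epsilon$,
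$$u(z)=D_1\big[|z-\xi|^{2m}\big]-D\big[|z-\xi|^{2m}\log|z-\xi|^2\big],$$
is therefore invariant of weight $(-m,-m)$, and defines a smooth section of a line bundle on $X$. We have
$$\partial^{m+1}u=-m!\,D\big[(\bar z-\bar\xi)^m(z-\xi)^{-1}\big],\qquad \bar\partial^{m+1}\partial^{m+1}u=0 .$$
The functions $|\partial^{m+1}u|^2$ and $\bar u\,\bar\partial^{m+1}\partial^{m+1}u$ have weight $(2,2)$, so they are densities on $X$. Integration by parts, with a partition of unity in the coordinate $z$, gives
$$\int_X|\partial^{m+1}u|^2=(-1)^{m+1}\int_X\bar u\;\bar\partial^{m+1}\partial^{m+1}u=0 .$$
Thus $D[\bar\xi^j(z-\xi)^{-1}]=0$ for $j\leq m$. By Corollary \ref{cauchy}, $D|_\cP=0$, and so $D=0$.

Let $L_0+\epsilon L_1+\cdots$ be the transfer operator of weight $(-m+\epsilon,-m+\epsilon)$ on $\cB$. By the Schur complement formula, $Z(-m+\epsilon)$ is a unit times $\det(\epsilon M+O(\epsilon^2))$, where $M:{\rm Ker}(1-L_0)\to{\rm Coker}(1-L_0)$ is induced by $-L_1$. If $M$ were singular, there would be a non-zero $D\in\cD(-m,-m)$ and a functional $D_1$ with $DL_1=D_1(1-L_0)$. Then $D+\epsilon D_1$ would be a deformation. So $M$ is invertible, and the order is $\dim\cD(-m,-m)$.
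\qd

\begin{cor}\label{second}
If $\Gamma$ is Fuchsian or Zariski dense in the real group $\PSL(2,\C)$, then at every integer $s\leq-3$ the function $Z(s)Z(s+2)/Z(s+1)^2$ has order $2g-2$, which is the order of the complex factor $\zeta_\C(X,s)$.
\end{cor}

\section{Archimedean cohomology and the geodesic flow.}

We now use the case $m=0$ of Theorem \ref{exact} to realize the Archimedean cohomology on the tangle. We first determine the harmonic resonant states on the frame bundle, and then pass to the unit tangent bundle.

Recall from \cite{Den}, \cite{KC} and \cite[\S2]{CM} that at a complex place
$$H^1_{\rm ar}=\bigoplus_{p\leq0}H^1(X,\R(p)),\qquad \R(p)=(2\pi\sqrt{-1})^p\,\R,$$
and that the logarithm of Frobenius $\Phi$ acts by $p$ on the $p$-th summand. At a real place, with involution $\iota$ of $X$, one takes the invariants of the real Frobenius $\bar F_\infty$, which acts on the $p$-th summand by $(-1)^p\iota^*$.

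\subsection{Harmonic resonant states}

The frame bundle of the handlebody is $Y=\Gamma\backslash\PSL(2,\C)$. The matrices
$$E=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad H=\frac12\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad F=\begin{pmatrix}0&0\\1&0\end{pmatrix}$$
define holomorphic vector fields on $Y$, which commute with their conjugates $\bar E,\bar H,\bar F$. The field $H+\bar H$ generates the geodesic flow, and $\sqrt{-1}(H-\bar H)$ generates the rotation of frames. The fields $E,\bar E$ are tangent to the stable horospheres and $F,\bar F$ to the unstable ones. The Casimir operators are $FE+H(H+1)$ and its conjugate. The frames $y$ whose geodesic stays bounded in positive time form the closed set $Y^+$ defined by $y(\infty)\in\Lambda$.

\begin{defn}\label{states}
A {\em harmonic resonant state} is a distribution on $Y$, supported in $Y^+$, that lies in a finite dimensional space stable under $E,\bar E,H,\bar H$, and is annihilated by a power of each Casimir operator. We write $\cR$ for the space of these states, and $\cH\subset\cR$ for the subspace of rotation invariant ones.
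\end{defn}

The elements of $\cH$ are distributions on the unit tangent bundle. The conditions of support and finiteness are those satisfied by Ruelle resonant states (cf.\ \cite{DFG}, \cite{Had}), but we use nothing from the microlocal theory.

\begin{lem}\label{distr}
Every $D\in\cD(0,0)$ is the restriction of a unique $\Gamma$-invariant distribution supported in $\Lambda$.
\end{lem}

\pf Choose points $x_w\in\Lambda_w$, and let $J_wf$ be the Taylor polynomial of degree $n$ at $x_w$ of a smooth function $f$. Put $D_k(f)=\sum_{|w|=k}D(1_{\Lambda_w}J_wf)$. By invariance and by continuity on $\cB$, for analytic $f$ the number $|D(1_{\Lambda_w}f)|$ is at most a constant times the supremum of $|f|$ on a complex neighborhood of $x_w$ of radius $O(\theta^{|w|})$. If $w'$ extends $w$ by one letter, Taylor's formula bounds $J_{w'}f-J_wf$ on such a neighborhood by $O(\theta^{(n+1)|w|})\|f\|_{C^{n+1}}$. Hence
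$$|D_{k+1}(f)-D_k(f)|=O\big((2g-1)^k\theta^{(n+1)k}\big)\,\|f\|_{C^{n+1}} .$$
For $n$ large the $D_k$ converge to a distribution supported in $\Lambda$. The same estimate, applied to $f-J_wf$, shows that the limit agrees with $D$ on $\cA$. Uniqueness and invariance follow, since a compactly supported distribution is determined by its values on polynomials.
\qd

For a frame $y$ put $\xi=y(\infty)$, and let $c$ be the lower left entry of $y$. For $D\in\cD(0,0)$ we set $u_D=|c|^{-4}D(\xi)$.

\begin{prop}\label{verma}
The map $F^k\bar F^l\otimes D\mapsto F^k\bar F^lu_D$ is an isomorphism
$$\C[F,\bar F]\otimes\cD(0,0)\stackrel{\simeq}{\longrightarrow}\cR .$$
The operators $H$ and $\bar H$ act on $F^k\bar F^lu_D$ by $-1-k$ and $-1-l$.
\end{prop}

\pf The space $\cR$ is stable under the six vector fields. It is the sum of the generalized eigenspaces of $(H,\bar H)$, and $E,\bar E$ act locally nilpotently. Let $\cR^0={\rm Ker}(E)\cap{\rm Ker}(\bar E)$. Its elements depend only on $(\xi,c^2)$. An eigenvector in $\cR^0$ with eigenvalues $(\mu,\nu)$ has the form $\chi_{2\mu,2\nu}(c)D(\xi)$, where $D$ is a distribution supported in $\Lambda$. An element $\gamma$ multiplies $c$ by $c_\gamma\xi+d_\gamma$, so $\Gamma$-invariance means that $D\in\cD(2+2\mu,2+2\nu)$. The Casimir condition gives $\mu,\nu\in\{0,-1\}$, and Theorem \ref{exact}.1 leaves only $\mu=\nu=-1$.

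The operator $H-\bar H$ is semisimple on $\cR$, since it comes from an action of the circle. A Jordan block of $H+\bar H$ in $\cR^0$ would give an invariant distribution $|c|^{-4}(D_1(\xi)+\log|c|^2D(\xi))$ with $D\neq0$. Then $D+\epsilon D_1$ would be a deformation, contrary to Theorem \ref{exact}.3. With Lemma \ref{distr}, this shows that $D\mapsto u_D$ is an isomorphism of $\cD(0,0)$ onto $\cR^0$.

The identity $EF^ku_D=-k(k+1)F^{k-1}u_D$ and its analog for $\bar E,\bar F$ show that our map is injective. Every non-zero generalized eigenvector is sent to a non-zero element of $\cR^0$ by some $E^k\bar E^l$. So all eigenvalues on $\cR$ have the form $(-1-k,-1-l)$, and the generalized eigenspace of $(-1,-1)$ is $\cR^0$. If the cokernel of our map were non-zero, it would contain an eigenvector annihilated by $E$ and $\bar E$, with eigenvalues in $\{0,-1\}^2$. We have just seen that none of these eigenvalues occurs in the cokernel.
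\qd

\subsection{The comparison isomorphism}

On $\cH$ we consider the operators
$$\Theta=1+\tfrac12(H+\bar H),\qquad \Delta=(2\pi\sqrt{-1})^{-1}F\bar F .$$
Thus $\Theta-1$ generates the geodesic flow, with time measured by the logarithm of the expansion of area on horospheres, and $\Delta$ is a multiple of the Laplacian along the unstable horospheres. If complex conjugation normalizes $\Gamma$, it induces a real structure $\iota$ on $X$, and $(\kappa u)(y)=\overline{u(\bar y)}$ is an antilinear involution of $\cH$. This applies in particular to Fuchsian groups.

\begin{thm}\label{deninger}
Let $\Gamma$ be any Schottky group of rank $g\geq2$.
\begin{enumerate}
\item The formula $\omega_D=D[(z-\xi)^{-1}]\,dz$ defines an isomorphism of $\cD(0,0)$ with the space of holomorphic differentials on $X$.
\item The map
$$U:\cH\to H^1_{\rm ar},\qquad U(\Delta^ku_D)=(2\pi\sqrt{-1})^{-k}\,[{\rm Re}\,\omega_D],$$
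is an isomorphism of real vector spaces with $U\Theta=\Phi U$. It depends neither on the generators of $\Gamma$ nor on the coordinate $z$. If complex conjugation normalizes $\Gamma$, then $U\kappa=\bar F_\infty U$.
\item The zeta regularized determinant of $(s-\Theta)/2\pi$ on the real vector space $\cH$ is $L_\C(H^1,s)^{-1}$. On the invariants of $\kappa$ it is $L_\R(H^1,s)^{-1}$.
\end{enumerate}
\end{thm}

\pf {\em 1.} For any fractional linear transformation $\gamma$, the difference $\gamma'(z)(\gamma z-\gamma\xi)^{-1}-(z-\xi)^{-1}$ does not depend on $\xi$. By Theorem \ref{exact}.2 we have $D(1)=0$. So $\omega_D$ is regular at $\infty$, invariant under $\Gamma$, and independent of the coordinate. If $\omega_D=0$, then $D$ vanishes on $\cP$ by Corollary \ref{cauchy}, and hence $D=0$. Both spaces have dimension $g$.

{\em 2.} By Proposition \ref{verma}, $\cH=\bigoplus_{k\geq0}\Delta^k\cR^0$, and $\Theta$ acts by $-k$ on the $k$-th summand. The real part is an isomorphism from the holomorphic differentials to $H^1(X,\R)$. No generators enter the definitions. Finally, $\kappa$ anticommutes with $\Delta$, and on $\cR^0$ it replaces $\omega_D$ by $\overline{\iota^*\omega_D}$, whose real part is $\iota^*{\rm Re}\,\omega_D$.

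{\em 3.} The eigenvalues $0,-1,-2,\ldots$ of $\Theta$ have real multiplicity $2g$ on $\cH$, and $g$ on the invariants of $\kappa$. By Lerch's formula, the regularized product of the numbers $(s+k)/2\pi$, $k\geq0$, is $\Gamma_\C(s)^{-1}$.
\qd

\begin{rem}{\rm For $m=0$, the space $\cP$ is the space of cochains used in \cite{CM}. There one takes the cokernel of $1-T$, with $T$ the shift. Here it is replaced by the cokernel of $1-L$, with $L$ the transfer operator of the shift. The period of $\omega_D$ around $\Lambda_i$ is $2\pi\sqrt{-1}\,D(1_{\Lambda_i})$. So Theorem \ref{deninger}.1 produces the normalized differentials of \cite{Man}, and with them the period matrix, also when the Poincar\'e series used there diverge.}
\end{rem}

\section{The fixed part of the zeta function.}

In this section we let $\Gamma$ vary, and we determine the generic order of $Z$ and of $R$ at every weight. By Proposition \ref{fredholm}.1 it is enough to work near a totally degenerate curve. We first exclude the weights that do not come from a finite dimensional representation, and then compute the order at those that do.

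\subsection{Schottky groups near a totally degenerate curve}

Fix distinct points $p_1,\ldots,p_{2g}\in\C$, and put $w_i(z)=(z-p_i)/(z-p_\ib)$. Fix $r>0$ so that the discs $B_i=\{|w_i|<r\}$ have disjoint closures in $\C$. For small multipliers $q_i=q_\ib$ define $g_i$ by $w_i\circ g_i=q_iw_i$. For $j\neq\ib$ this map sends $B_j$ into a fixed compact subset of $B_i$. If the $q_i$ are non-zero, the $g_i$ generate a Schottky group, and as $p$ and $q$ vary these groups fill an open subset of $\fS_\C$.

We have $g_i'=q_ih_i^2$, where $h_i(z)=(g_iz-p_\ib)/(z-p_\ib)$. For $z\in B_j$, $j\neq\ib$, the function $h_i$ is holomorphic in $(z,q_i)$ and has no zeros, also at $q_i=0$. We fix a logarithm of it. Let $g_i^*$ and $h_i^*$ be built in the same way from the conjugate points, with the conjugate branches, but with {\em independent} multipliers $q_i'$. For $u\in\C^g$, and $u_\ib=u_i$, consider the operator
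$$f\mapsto\sum_{i\neq\jb}u_i\,h_i(z)^a\,h_i^*(z')^b\,f(g_iz,g_i^*z'),\qquad z\in B_j,\ \overline{z'}\in B_j,$$
on the Bergman space of the union of these bidiscs. Let $\Psi(a,b;u;q,q')$ be the determinant of one minus this operator. It is holomorphic for all $a,b,u$ and all small $q,q'$, and it equals $1$ at $u=0$. Writing $q_i=e^{2y_i}$ and comparing traces with \eqref{trace}, we find
\begin{equation}\label{Psi}
Z(a,b)=\Psi\big(a,b;\,e^{ay+b\bar y};\,e^{2y},e^{2\bar y}\big).
\end{equation}
We will use the fact that a holomorphic function of $(y,y')$ that vanishes for $y'=\bar y$ vanishes identically.

\begin{lem}\label{positive}
If ${\rm Re}\,a>0$ or ${\rm Re}\,b>0$, then $Z(a,b)\neq0$ for generic $\Gamma\in\fS_\C$.
\end{lem}

\pf Suppose ${\rm Re}\,a>0$; the other case is symmetric. If $Z(a,b)$ vanished identically, so would $\Psi(a,b;e^{ay+by'};e^{2y},e^{2y'})$. But this function tends to $1$ when $y'$ is fixed and the $y_i$ tend to $-\infty$ along the real axis.
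\qd

\begin{prop}\label{moving}
If $s\notin\{0,-1,-2,\ldots\}$, then $Z(s)\neq0$ for generic $\Gamma\in\fS_\R$.
\end{prop}

\pf Every Fuchsian Schottky group has generators that pair disjoint round discs \cite{But}. This property persists when the multipliers are decreased with the fixed points unchanged. A change of generators does not affect $Z$. So it suffices to show that, for any real points $p_i$, the function $Z(s)$ does not vanish for all small positive $q$.

If $s>0$, then $Z(s)\to1$ as $q\to0$, by \eqref{Psi}. Suppose that $s$ is not real, and that $\Psi(s,s;e^{2sy};e^{2y},e^{2y})$ vanishes for real $y$. It then vanishes for complex $y$. Adding $k\pi\sqrt{-1}$ to each $y_i$ fixes $q$ and multiplies $u$ by $e^{2\pi\sqrt{-1}ks}$. This tends to $0$ as $k$ tends to $+\infty$ or to $-\infty$, in contradiction with $\Psi=1$ at $u=0$.

\smallskip

There remains the case $-n-1<s<-n$, with $n\geq0$ an integer. For Fuchsian groups put
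$$Z_1(s)=Z(s)/Z(s+1)=\prod_\gamma\prod_{k\geq0}\big(1-e^{-(s+k)\ell(\gamma)}\big).$$
We have $Z(s)=Z(s+n+1)\prod_{k=0}^nZ_1(s+k)$, and $Z(s+n+1)\to1$ as $q\to0$. It is therefore enough to prove, for each negative non-integer $s$, that $Z_1(s)\neq0$ when all the $q_i$ equal a sufficiently small $q>0$.

The function $Z_1(s)$ is the determinant of $1-L$ for the transfer operator in one variable, $Lf=\sum_{i\neq\jb}(g_i')^s\,f\circ g_i$ on $B_j$. Put $\beta=-2s$, so that $2n<\beta<2n+2$. Let
$$f_{i,k}(z)=|z-p_\ib|^\beta\,w_i(z)^k,$$
extended holomorphically from the real axis to each $B_j$ with $j\neq\ib$. We let $L$ act on the Hardy space with orthonormal basis $r^{-k}1_{B_i}f_{i,k}$. Then
$$L(1_{B_i}f_{i,k})=q^{s+k}\,G(1_{B_i}f_{i,k}),\qquad G(1_{B_i}f_{i,k}):=\sum_{j\neq\ib}1_{B_j}f_{i,k},$$
and the norm of the last sum grows at most exponentially in $k$. Let $\Pi$ be the projection onto the basis vectors with $k\leq n$. Multiply each column of $1-L$ with $k\leq n$ by $-q^{-s-k}$. As $q\to0$ the resulting operator tends to $G\Pi+1-\Pi$, and the difference tends to zero in trace norm. So it suffices to show that the finite matrix $\Pi G\Pi$ is invertible.

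The projection $\Pi$ records the jets of order $n$ at the points $p_j$. The functions $f_{i,k}$, $k\leq n$, span the same space as the derivatives $\partial_y^k|z-y|^\beta$, $k\leq n$, at $y=p_\ib$. Moreover, the derivatives of $|x-y|^\beta$ of order at most $2n$ vanish on the diagonal. Hence $\Pi G\Pi$ is invertible if and only if the symmetric form
$$\langle\mu,\nu\rangle=(\mu\otimes\nu)\big(|x-y|^\beta\big)$$
is non-degenerate on the space $V$ of real distributions of order at most $n$ supported in $\{p_1,\ldots,p_{2g}\}$.

Let $V_0\subset V$ be the annihilator of the polynomials of degree at most $n$. It has codimension $n+1$. Let $\varrho(t)$ be $\cos t$ minus its Taylor polynomial of degree $2n$, a function of constant sign. By homogeneity, $|x|^\beta=C_\beta\int_\R\varrho(xt)|t|^{-1-\beta}dt$ with $C_\beta\neq0$. For $\mu\in V_0$ this gives
$$\langle\mu,\mu\rangle=C_\beta\int_\R|\hat\mu(t)|^2\,|t|^{-1-\beta}\,dt,$$
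so the form is definite on $V_0$. On the distributions supported in $\{p_1,p_2\}$ the form has a matrix $\left(\begin{smallmatrix}0&A\\A^t&0\end{smallmatrix}\right)$. Here $\det A$ is a non-zero multiple of the Wronskian of $x^\beta,\ldots,x^{\beta-n}$ at $x=|p_1-p_2|$, so the signature is $(n+1,n+1)$. There is thus a subspace $V_1$ of dimension $n+1$ on which the form is definite, with the sign opposite to that on $V_0$. Then $V=V_0\oplus V_1$. If $\mu_0+\mu_1$ lies in the radical, we have $\langle\mu_0,\mu_0\rangle=-\langle\mu_0,\mu_1\rangle=\langle\mu_1,\mu_1\rangle$, and so $\mu_0=\mu_1=0$.
\qd

\subsection{Monodromy and the Ihara--Bass formula}

\begin{prop}\label{generic}
Let $m,n\geq0$ be integers of the same parity, not both zero. The order of $Z$ at $(-m,-n)$ is at least $(m+1)(n+1)(g-1)$ for every $\Gamma\in\fS_\C$, with equality for generic $\Gamma$.
\end{prop}

\pf Put $W=W_{m,n}$ and $N=(g-1)\dim W$. By Lemma \ref{homology}, the kernel of $1-L$ contains a copy of the kernel of $W^g\to W$. This gives the lower bound. It remains to show that the coefficient of $\epsilon^N$ in $Z(-m+\epsilon,-n+\epsilon)$ is not identically zero on $\fS_\C$.

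\smallskip

{\em Step 1: weights on the edges.} For a group of the family above and $t\in\C^g$, let $Z(a,b;t)$ be obtained from \eqref{Psi} by multiplying $u_i$ by $t_i$. In \eqref{trace}, each word is then multiplied by the product of the $t_i=t_\ib$ over its letters. The trace of a word on $W$ is
$$(\lambda^{-m}-\lambda^{m+2})(\bar\lambda^{-n}-\bar\lambda^{n+2})/|1-\lambda^2|^2 .$$
Therefore
\begin{equation}\label{factor}
Z(-m,-n;t)\,Z(m+2,n+2;t)=\det(1-A_t)\,Z(m+2,-n;t)\,Z(-m,n+2;t),
\end{equation}
where $A_t$ acts on $W^{2g}$ by $(A_tf)_j=\sum_{i\neq\jb}t_i\,f_i|g_i$.

The finite determinant is given by the Ihara--Bass formula (cf.\ \cite{Bass}):
\begin{equation}\label{bass}
\det(1-A_t)=\prod_{i=1}^g(1-t_i^2)^{\dim W}\cdot{\det}_W\Big(1+\sum_{i=1}^g\frac{2t_i^2-t_i(g_i+g_i^{-1})}{1-t_i^2}\Big).
\end{equation}
To check it, write $1-A_t=1+\tau-JS$, where $(\tau f)_j=t_j\,f_\jb|g_\jb$, $Sf=\sum_it_i\,f_i|g_i$, and $J:W\to W^{2g}$ is the diagonal. The determinant equals $\det(1+\tau)\det(1-S(1+\tau)^{-1}J)$, and $\tau^2$ acts by $t_j^2$ on the $j$-th component.

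Put $\Delta_i=2-g_i-g_i^{-1}$, acting on $W$. For $t_i=e^{\epsilon x_i}$ with all $x_i\neq0$, formula \eqref{bass} becomes
\begin{equation}\label{leading}
\det(1-A_t)=(-2\epsilon)^N\prod_{i=1}^gx_i^{\dim W}\cdot{\det}_W\Big(\sum_{i=1}^g\frac{\Delta_i}{x_i}\Big)+O(\epsilon^{N+1}).
\end{equation}

\smallskip

{\em Step 2: for generic $\Gamma$ the determinant in \eqref{leading} is not identically zero in $x$.} The eigenvalues of $g_1$ on $W$ are $\lambda^{2k-m}\bar\lambda^{2l-n}$, with $\lambda=\lambda_{g_1}$, $0\leq k\leq m$ and $0\leq l\leq n$. If $m$ and $n$ are odd, $\Delta_1$ is invertible for generic $g_1$, and we are done. If they are even, then for generic $g_1$ the semisimple operator $\Delta_1$ has a one dimensional kernel. Let $f$ and $f^*$ be the fixed vector and covector of $g_1$, with $f^*(f)=1$. The derivative of $\det(\Delta_1+x\Delta_2)$ at $x=0$ is a non-zero multiple of
$$2-f^*(f|g_2)-f^*(f|g_2^{-1}).$$
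This real analytic function of $g_2$ is not identically zero, because a non-zero constant is not a sum of matrix coefficients of non-trivial irreducible representations.

By Lemma \ref{positive}, the values of $Z$ at $(m+2,n+2)$, $(m+2,-n)$ and $(-m,n+2)$ are generically non-zero. By \eqref{factor} and \eqref{leading}, we can therefore choose the points $p_i$ and a parameter $y^0$ so that the coefficient of $\epsilon^N$ in $Z(-m,-n;e^{\epsilon x})$ is a non-zero polynomial in $x$. We keep these points fixed.

\smallskip

{\em Step 3: monodromy.} Let $K(x;y,y')$ be the coefficient of $\epsilon^N$ in
$$\Psi\big(-m+\epsilon,-n+\epsilon;\;e^{-my-ny'}e^{\epsilon x};\;e^{2y},e^{2y'}\big).$$
This expression is a holomorphic function of $\epsilon$ and $\epsilon x$. So $K$ is a polynomial in $x$ of degree at most $N$, and its homogeneous part of degree $N$ is unchanged if we delete $\epsilon$ from the first two arguments. By Step 2, the polynomial $K(\,\cdot\,;y^0,\bar y^0)$ is not zero.

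By \eqref{Psi}, the coefficient of $\epsilon^N$ in $Z(-m+\epsilon,-n+\epsilon)$ is $K(y+\bar y;y,\bar y)$. Suppose that it vanishes for all $y$. Then $K(y+y';y,y')=0$ for all $y,y'$. The coefficients of $K$ are unchanged when $y$ is translated by $2\pi\sqrt{-1}\,\Z^g$ with $y'$ fixed. Hence
$$K(y+y'+2\pi\sqrt{-1}\,k;\,y,y')=0\qquad\text{for all }k\in\Z^g .$$
A polynomial that vanishes on such a set is zero. This is a contradiction.
\qd

We can now list all the fixed zeros of the Selberg zeta function.

\begin{thm}\label{selberg}
Fix a weight $(a,b)$. For generic $\Gamma\in\fS_\C$, the order of $Z$ at $(a,b)$ is
$$\begin{cases}
g&\text{if }(a,b)=(0,0),\\
(m+1)(n+1)(g-1)&\text{if }(a,b)=(-m,-n)\neq(0,0)\text{ with integers }m,n\geq0,\\
0&\text{otherwise.}
\end{cases}$$
\end{thm}

\pf The first two cases are Theorem \ref{exact}.3 and Proposition \ref{generic}. For a Fuchsian group $Z(a,b)=Z((a+b)/2)$. So, by Proposition \ref{moving}, $Z(a,b)$ can vanish identically only if $(a+b)/2$ is an integer. Then $a$ and $b$ are integers, and by Lemma \ref{positive} neither is positive.
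\qd

\subsection{The Euler factor}

\begin{thm}\label{main}
Let $g\geq2$.
\begin{enumerate}
\item Fix a weight $(a,b)$. For generic $\Gamma\in\fS_\C$ we have
$$\ord R(a,b)=2\,\ord\zeta_\C(X;a+1,b+1)+\varepsilon(a,b),$$
where $\varepsilon(0,0)=g+2$, $\varepsilon(-2,-2)=1$, $\varepsilon(-2,0)=\varepsilon(0,-2)=-1$, and $\varepsilon=0$ at every other weight.
\item Fix $s_0\in\C$. Formula \eqref{intro} holds with $d=2$ for generic $\Gamma\in\fS_\C$, and with $d=1$ for generic $\Gamma\in\fS_\R$. If $s_0$ is an integer, it holds with $d=1$ for every $\Gamma\in\fS_\R$.
\end{enumerate}
\end{thm}

\pf {\em 1.} By \eqref{RZ}, \eqref{zetatw} and Theorem \ref{selberg}, both orders vanish unless $(a,b)=(-m,-n)$ with integers $m,n\geq0$. Put $\sigma_m=(m+1)-\max(m-1,0)$, so that $\sigma_0=1$ and $\sigma_m=2$ for $m\geq1$. The generic order of $R$ at $(-m,-n)$ is $\sigma_m\sigma_n(g-1)$, increased by $1$ if $(m,n)$ is $(0,0)$ or $(2,2)$, and decreased by $1$ if $(m,n)$ is $(2,0)$ or $(0,2)$.

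On the other hand, \eqref{zetatw} shows that the order of $\zeta_\C(X;a+1,b+1)$ at $(a,b)=(-m,-n)$ is
$$\begin{cases}2g-2&\text{if }m,n\geq1,\\ g-1&\text{if exactly one of }m,n\text{ is zero},\\ -1&\text{if }m=n=0.\end{cases}$$
Comparison of the two lists gives the formula.

{\em 2.} The case $d=2$ is the case $a=b$ of {\em 1.} For a Fuchsian group, \eqref{RZ} reads $R(s)=Z(s)Z(s+2)/Z(s+1)^2$. If $s_0$ is not an integer, both sides of \eqref{intro} are generically zero, by Proposition \ref{moving} and \eqref{zetav}. Since $\delta<1$, the function $Z$ has no zero at a positive integer. At $-m$ its order is $(m+1)^2(g-1)+1$, by Theorem \ref{exact}. So $R$ has order $g$ at $0$, order $2g-3$ at $-1$, and order $2g-2$ at every integer $s\leq-2$. By \eqref{zetav}, these are the orders of $s^{g+2}(s+1)^{-1}\zeta_\R(X,s+1)^2$.
\qd

\begin{cor}\label{ae}
For almost every compact Riemann surface $X$ of genus $g$, the formula of Theorem \ref{main}.1 holds for every Schottky uniformization of $X$ and at all integral weights simultaneously.
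\end{cor}

\pf The exceptional groups form a countable union of sets of measure zero, invariant under conjugation. The map from conjugacy classes of marked Schottky groups to the moduli space of curves is holomorphic between spaces of the same dimension. So the image of the exceptional set has measure zero.
\qd

\section{Further questions.}

We close with three points that our results leave open.

\bigskip

\noindent{\it (i) Individual curves.} For every $\Gamma$ and every $m\geq3$, Theorem \ref{exact} and Proposition \ref{generic} give
$$\ord_{s=-m}R(s)\leq4(g-1)+e_m+e_{m-2}.$$
Fuchsian groups show that the inequality can be strict. For a fixed weight, the formula of Theorem \ref{main}.1 holds on a dense open set of groups, hence for a dense set of curves over number fields. We do not know whether every curve over a number field has a Schottky uniformization for which it holds at all integral weights. Theorems \ref{exact} and \ref{deninger} have no such restriction.

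\bigskip

\noindent{\it (ii) The other degrees.} Theorem \ref{deninger} treats $H^1$ only, whereas Theorem \ref{main} involves the alternating product over $H^0$, $H^1$ and $H^2$. The two theorems also use time scales that differ by a factor of two, corresponding to the multiplier $\lambda^2$ and to the eigenvalue $\lambda$. It would be desirable to have one complex on the tangle from which both follow.

\bigskip

\noindent{\it (iii) The square.} The geodesics $\gamma$ and $\gamma^{-1}$ contribute equal factors to $R$. In the region of convergence, $R$ is therefore the square of the product over unoriented geodesics. This suggests that the natural counterpart of $\zeta_v(X,s+1)$ is the zeta function of the unoriented tangle. That function has branch points, for instance at $s=\delta$, and we have no cohomological interpretation of it.

\end{document}
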